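\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dimB}{\overline{\dim}_B}

\title{The Optimal H\"older Exponent for Random Curves\\ under Crossing Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aizenman and Burchard showed that power bounds on the probability of $k$-fold crossings of spherical shells, with exponents $\lambda(k)\to\infty$, make all curves of a random system in $\R^d$ H\"older continuous of every order below $1/(d-\lambda(1))$. We determine how much regularity such bounds imply. Under their hypothesis the critical order is
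\[
\max\Big\{\frac1{d-\lambda(1)},\ \frac{d+\lambda(2)}{d^2}\Big\}.
\]
More generally, one exponent $\lambda(k)>d-1$ suffices. The critical order is then an explicit function of $\lambda(1)$, $\lambda(2)$ and $\lambda(k)$, never less than $1/d$, and the admissible moduli of continuity are given by an integral test. At the borderline exponent $d-1$, H\"older continuity follows precisely when the bound gains a power of the logarithm. The backbone value $1/(d-\lambda(2))$ is not reached in general. It is reached under a product bound which holds in critical planar percolation.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General framework}

In many critical models the most accessible information about long paths is a bound on the probability that a spherical shell is crossed several times. Aizenman and Burchard \cite{AB} turned such bounds into H\"older estimates which hold for all paths at once and survive the scaling limit. This paper finds the best estimates that can be drawn from that information. We use their terminology, as follows.

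\begin{itemize}
\item[i.] $\Lambda\subset\R^d$ is compact and $d\ge2$. A \emph{curve} $\C$ is a continuous map $[0,1]\to\Lambda$ up to monotone reparametrization. The distance between two curves is the infimum of the uniform distances between their parametrizations. Segments of a curve are \emph{separate} if their parameter intervals have disjoint interiors.

\item[ii.] The \emph{tortuosity} $M(\C,\ell)$ is the least number of segments of diameter at most $\ell$ into which $\C$ can be cut. We write $\alpha(\C)$ for the supremum of the H\"older exponents of parametrizations of $\C$, and $\dimB\C$ for the upper box dimension of its trace.

\item[iii.] A \emph{system of random curves} is a family of random closed sets $\F_\delta$ of curves, indexed by cutoffs $\delta$ in a subset of $[0,1]$. For $\delta=0$ the curves are arbitrary. For $\delta>0$ they are polygonal with steps of length $\delta$, and no open ball of radius $\delta$ meets more than $m$ steps of any one curve, where $m$ is fixed.
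\end{itemize}

The last requirement holds for self-avoiding lattice paths. Some convention of this kind is needed, and is tacit in \cite{AB}: estimates at scales above $\delta$ cannot stop a path from running back and forth along one step arbitrarily often.

We write $|A|$ for Lebesgue measure and $A^r$ for the open $r$-neighborhood of $A$. The constants $C,c>0$ may depend on $d$, $\Lambda$, $m$ and the parameters in the hypotheses, but never on $\delta$.

\subsection{Main results}

A segment \emph{traverses} the shell $D(x;r,R)=\{y:r\le|y-x|\le R\}$ if one of its ends (the \emph{inner end}) is at distance less than $r$ from $x$ and the other at distance more than $R$. For $0<r\le R$ put
\[
W_k(\C;r,R)=\{x\in\R^d:\ k\text{ separate segments of $\C$ traverse }D(x;r,R)\},
\]
and let $W_k(\F;r,R)$ be the union of these sets over $\C\in\F$. The crossing bounds of \cite{AB} read
\begin{equation}\label{cross}
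\Prob\big(x\in W_k(\F_\delta;r,R)\big)\le K_k\Big(\frac rR\Big)^{\lambda(k)}
\qquad(x\in\R^d,\ \delta\le r\le R\le1).
\end{equation}
Their hypothesis \textbf{H1} asks for \eqref{cross} for all $k$, with $\lambda(k)\to\infty$. Under it, Theorem 1.1 of \cite{AB} gives H\"older parametrizations of every order below $1/(d-\lambda(1))$, with a prefactor that depends on the diameter of the curve. Without that dependence it gives every order below $1/d$. It is also remarked there that one exponent $\lambda(k)>d$ gives some positive order.

The theorem underlies the work of Kemppainen and Smirnov \cite{KS}, and Werness \cite{Wer} used its method to obtain H\"older parametrizations of SLE. Abuzaid \cite{Abu} recently characterized precompactness of random curves by crossing probabilities. He showed in particular that one exponent $\lambda(k)>d-1$, or just decay $o(r^{d-1})$, is enough for precompactness. That criterion asserts no H\"older exponent. We shall answer the question:

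\medskip
\emph{Q1. What is the best modulus of continuity implied by given exponents $\lambda(k)$?}
\medskip

Only three exponents turn out to matter.

\begin{itemize}
\item[\textbf{(H)}] The bound \eqref{cross} holds for $k=1$, for $k=2$, and for one further value of $k$, with exponents $\lambda_1$, $\lambda_2$ and $\lambda$, where
\[
0\le\lambda_1\le\lambda_2\le d-1<\lambda<\infty .
\]
\end{itemize}

Since $\lambda_1=\lambda_2=0$ is allowed, only the third bound restricts the system. The ordering costs nothing. A double crossing contains a single one. Also, a macroscopic curve makes $|W_2(\C;\delta,R)|$ at least of order $\delta^{d-1}$ for small fixed $R$, so $\lambda(2)>d-1$ occurs only if such curves disappear as $\delta\to0$. Define
\begin{equation}\label{tau}
\nu=\frac{d\lambda_2}{d+\lambda_2},\qquad
\mu=\max\{\lambda_1,\nu\},\qquad
\tau(\theta,\lambda)=d-\theta\,\frac{\lambda-d+1}{\lambda-\theta},
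\end{equation}
and $\tau(\theta,\infty)=d-\theta$. For $0\le\theta\le d-1$ the function $\tau$ is nonincreasing in both variables and takes values in $[1,d]$. A \emph{gauge} is a nondecreasing function $\psi:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$.

\begin{thm}[Regularity]\label{T1}
Assume \textbf{\textup H}, and let $\tau=\tau(\mu,\lambda)$ and $0<\Delta\le1$.
\begin{itemize}
\item[i.] For all $0<\ell\le1$,
\begin{equation}\label{meanM}
\E\sup\{M(\C,\ell):\ \C\in\F_\delta,\ \diam\C>\Delta\}\le C\,\Delta^{\tau-d}\,\ell^{-\tau}.
\end{equation}
\item[ii.] Let $\psi$ be a gauge with
\begin{equation}\label{test}
\int_0^1\psi(\ell)\,\ell^{-1-\tau}\,d\ell<\infty .
\end{equation}
There is a random variable $\kappa$ with $\E\kappa\le C_\psi\Delta^{\tau-d}$ such that every $\C\in\F_\delta$ of diameter greater than $\Delta$ has a parametrization $\gamma$ with
\begin{equation}\label{mod}
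\psi\big(|\gamma(t)-\gamma(t')|\big)\le\kappa\,|t-t'|\qquad(t,t'\in[0,1]).
\end{equation}
In particular every H\"older order below $1/\tau$ is achieved. If $\tau=1$, then $\psi(\ell)=\ell$ is allowed as well.
\item[iii.] With $\tau=\tau(\nu,\lambda)$, both statements hold for all curves of $\F_\delta$, whatever their diameter, and without the factor $\Delta^{\tau-d}$.
\end{itemize}
\end{thm}

\noindent\textbf{Remarks:} \emph{i.} Under \textbf{H1} we may let $\lambda\to\infty$. This gives every H\"older order
\[
\alpha<\max\Big\{\frac1{d-\lambda_1},\ \frac{d+\lambda_2}{d^2}\Big\}.
\]
The second entry is the larger one when $\lambda_2>d\lambda_1/(d-\lambda_1)$, as in both models of the Appendix. It also replaces $1/d$ in the estimate that is uniform in the diameter.

\emph{ii.} As $\tau\le d$, a single exponent $\lambda(k)>d-1$ gives every order below $1/d$.

\medskip
These estimates pass to the continuum. We give closed sets of curves the Hausdorff metric.

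\begin{thm}[Scaling limit]\label{T2}
Under \textbf{\textup H} the laws of $\F_\delta$ are tight. Every weak limit satisfies the conclusions of Theorem~\ref{T1}, and almost surely all its curves obey
\[
\dimB\C\le d-\mu,\qquad \alpha(\C)\ge1/\tau(\mu,\lambda).
\]
\end{thm}

Compared with \cite{Abu}, the new content here is the quantitative part. If $\lambda_1=d-1$ we have obtained Lipschitz parametrizations, which is best possible. The next result shows that the exponents and the test \eqref{test} are best possible in all remaining cases. In our examples $\delta$ runs through small powers of $1/2$.

\begin{thm}[Optimality]\label{T3}
Let $0\le\lambda_1\le\lambda_2\le d-1<\lambda\le\infty$ with $\lambda_1<d-1$, and let $\tau=\tau(\mu,\lambda)$.
\begin{itemize}
\item[i.] There is a system, consisting of one self-avoiding path on $\delta\Z^d$, which satisfies \eqref{cross} with $\lambda(1)=\lambda_1$, with $\lambda(2)=\lambda_2$, and for $k\ge3$ with every finite $\lambda(k)\le\lambda$. The path converges in law to a random translate of an arc $\Gamma$ with
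\[
\dimB\Gamma=d-\mu,\qquad\alpha(\Gamma)=1/\tau .
\]
If $\mu>0$, the supremum defining $\alpha(\Gamma)$ is not attained.
\item[ii.] If $\lambda<\infty$, there is a system satisfying \textbf{\textup H}, consisting of one lattice path of diameter at least $1/2$, with the following property. For every gauge which fails \eqref{test}, the least possible $\kappa$ in \eqref{mod} tends to infinity as $\delta\to0$.
\end{itemize}
\end{thm}

Thus for a nondecreasing sequence $\lambda(k)$ with $\lambda(2)\le d-1<\sup_k\lambda(k)$, the critical H\"older order is exactly $1/\tau(\mu,\sup_k\lambda(k))$. Note also that $\tau>d-\mu$ when $0<\mu<d-1$ and $\lambda<\infty$. So the identity $\dimB\C=1/\alpha(\C)$, proved in \cite{AB} under \textbf{H1}, does not follow from any bounded sequence of exponents.

Section 3.b of \cite{AB} discusses a second question.

\medskip
\emph{Q2. Can $d-\lambda(1)$ be replaced by the backbone value $d-\lambda(2)$?}
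\medskip

The replacement is made there for the Hausdorff dimension, and for parts of curves away from their endpoints, with the warning that a curve may be rougher near its ends. Theorem~\ref{T3} confirms this, so the answer under \textbf{H1} alone is negative. Either of the following assumptions makes it positive.

\begin{itemize}
\item[\textbf{(E)}] \emph{Prescribed endpoints.} All endpoints of curves in $\F_\delta$ lie in a non-random set $Z_\delta$ with $\int_{\Lambda^1}\dist(x,Z_\delta)^{-\lambda_2}dx\le C$; for instance, a set of boundedly many points.
\item[\textbf{(P)}] \emph{Product bound.} For every $n$, whenever $\delta\le r_i\le R_i\le1$ and the shells $D(x_i;r_i/2,2R_i)$, $i=1,\dots,n$, are pairwise disjoint,
\[
\Prob\big(x_i\in W_2(\F_\delta;r_i,R_i)\text{ for all }i\big)\le C_n\prod_{i=1}^n(r_i/R_i)^{\lambda_2}.
\]
\end{itemize}

\begin{thm}[Backbone exponent]\label{T4}
Assume \textbf{\textup H}, and either \textbf{\textup E} or \textbf{\textup P}. Then Theorems~\ref{T1} and~\ref{T2} hold with $\lambda_2$ in place of both $\mu$ and $\nu$.
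\end{thm}

Finally we locate the weakest crossing bound that gives any H\"older continuity. For a nonincreasing function $g:[0,\infty)\to(0,\infty)$, consider
\begin{equation}\label{border}
\Prob\big(x\in W_k(\F_\delta;r,R)\big)\le K\Big(\frac rR\Big)^{d-1}g\Big(\log_2\frac Rr\Big)
\qquad(x\in\R^d,\ \delta\le r\le R\le1).
\end{equation}

\begin{thm}[Threshold]\label{T5}
\leavevmode
\begin{itemize}
\item[i.] Suppose \eqref{border} holds for some $k$ with $g(u)=(1+u)^{-a}$, $0<a\le1$. Then for each $\alpha<a/d$ all curves of $\F_\delta$ have H\"older parametrizations of order $\alpha$, with a common random constant whose laws are tight as $\delta$ varies.
\item[ii.] For every $g$ there is a system, consisting of one self-avoiding lattice path, which satisfies \eqref{border} with $k=3$, and \eqref{cross} for $k=1,2$ with every exponent below $d-1$. Its scaling limit has no H\"older parametrization of order $a/d$ for any $a>0$ with $\limsup_{u\to\infty}u^ag(u)>0$.
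\end{itemize}
Hence, for $k\ge3$, the bound \eqref{border} implies H\"older regularity of some order if and only if $g(u)=O(u^{-a})$ for some $a>0$.
\end{thm}

The proof in \cite{AB} excludes multiple crossings of all shells $D(x;\ell^{1+\varepsilon},\ell)$. We allow such crossings and measure the volume of the set where they occur. Section~\ref{S2} bounds the tortuosity of a single curve by these volumes (Theorem~\ref{key}). Section~\ref{S3} takes expectations and proves the regularity statements, and Section~\ref{S4} passes to the limit. The lower bounds also have a deterministic and a probabilistic part: arcs are built in Section~\ref{S5} and made into random systems in Section~\ref{S6}. The Appendix treats percolation and the minimal spanning tree.

\section{Tortuosity and crossing volumes of a single curve}\label{S2}

\subsection{Tortuosity and moduli of continuity}

Summing \eqref{mod} over separate segments with endpoints $p_i,q_i$ gives
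\begin{equation}\label{lower}
\kappa\ge\sum_i\psi(|p_i-q_i|).
\end{equation}
In the other direction we use the following variant of \cite[Lemma 2.4]{AB}.

\begin{lem}\label{param}
Let $\psi$ be a gauge. If the sum
\[
\kappa=\sum_{n\in\Z:\ 2^{1-n}<\diam\C}\psi(2^{2-n})\,M(\C,2^{-n})
\]
is finite, then $\C$ has a parametrization satisfying \eqref{mod}.
\end{lem}

\begin{proof}
We may assume $\diam\C>0$. Take any parametrization $f$. For each $n$ in the sum, cut $[0,1]$ into $M(\C,2^{-n})$ intervals whose images have diameter at most $2^{-n}$, and spread mass $\psi(2^{2-n})$ uniformly over each interval. The sum $\omega$ of these measures has a positive density and total mass $\kappa$. So $t=\omega([0,u])/\kappa$ is a change of parameter.

Suppose $2^{1-n}<|f(u)-f(u')|\le2^{2-n}$. Then $[u,u']$ is not covered by two consecutive intervals of the $n$-th partition, so it contains one of its intervals. Hence $\omega([u,u'])\ge\psi(2^{2-n})\ge\psi(|f(u)-f(u')|)$.
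\end{proof}

\subsection{Tortuosity and the volume of the crossing set}

\begin{thm}\label{key}
There are $c_d,C_d>0$, depending only on $d$, with the following property. Let $\C$ be a curve, $k\ge1$ and $0<s\le\ell/8$. Put
\[
s_j=2^{-j}s,\qquad w_j=s_j^{1-d}\,|W_k(\C;s_j,\ell/8)|\qquad(j\ge0).
\]
If $w_J\le c_d\ell$ for some $J\ge0$, then
\begin{equation}\label{keyeq}
M(\C,\ell)\le1+\frac{C_d\,k}{\ell}\Big(s^{1-d}|\C^s|+\sum_{j<J}w_j\Big).
\end{equation}
In particular, \eqref{keyeq} always holds with $J=\infty$.
\end{thm}

\begin{proof}
Follow the curve, and cut it each time it first reaches distance $\ell/2$ from the previous cut (initially, from its starting point). This produces segments $\eta_1,\dots,\eta_n$, each with its ends at distance $\ell/2$, and possibly a remainder. All have diameter at most $\ell$, so $M(\C,\ell)\le n+1$.

For $0\le u\le\ell/2$ let $p_i(u)$ be the first point of $\eta_i$ at distance $u$ from the start of $\eta_i$. Let $\sigma_i$ be the image of Lebesgue measure under $p_i$. It is carried by $\eta_i$ and has mass $\ell/2$. Since $|p_i(u)-p_i(u')|\ge|u-u'|$,
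\begin{equation}\label{frost}
\sigma_i(Q)\le\diam Q\qquad\text{for every Borel set }Q.
\end{equation}
Put $\sigma=\sum_i\sigma_i$.

Take nested grids of half-open cubes, those of level $j$ having diameter $s_j$. Call a cube \emph{crowded} if it meets at least $k$ of the $\eta_i$. A crowded cube $Q$ of level $j$ is contained in $W_k(\C;s_j,\ell/8)$. Indeed, for $x\in Q$, each $\eta_i$ meeting $Q$ has a point at distance less than $s_j$ from $x$, and an end at distance at least $\ell/4$ from $x$. So the number $n_j$ of crowded cubes of level $j$ satisfies
\begin{equation}\label{nj}
n_js_j\le d^{d/2}w_j .
\end{equation}

Take $c_d=d^{-d/2}/4$. By \eqref{frost} and \eqref{nj}, the crowded cubes of level $J$ carry at most $\ell/4$ of the mass of each $\sigma_i$. The points of $\C$ whose cube of level $J$ is not crowded therefore have $\sigma$-mass at least $n\ell/4$. Assign each such point to the uncrowded cube of lowest level that contains it. Either this cube has level $0$ and lies in $\C^s$, or it is one of the $2^d$ children of a crowded cube of level $j<J$. By \eqref{frost}, an uncrowded cube of level $j$ has $\sigma$-mass at most $ks_j$. Hence
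\[
\frac{n\ell}4\le ks\cdot d^{d/2}s^{-d}|\C^s|+\sum_{j<J}2^dn_j\cdot ks_{j+1},
\]
and \eqref{nj} gives \eqref{keyeq}. For the last assertion, either $\sum_jw_j=\infty$ or $w_J\to0$.
\end{proof}

\subsection{Endpoints and the short-distance cutoff}

\begin{lem}\label{ends}
Let $x\in\C^s$ and $\rho\ge s$. If $\diam\C>2\rho$, then $x\in W_1(\C;s,\rho)$. If both endpoints of $\C$ are at distance more than $\rho$ from $x$, then $x\in W_2(\C;s,\rho)$.
\end{lem}

\begin{proof}
Pick a point of $\C$ in $B(x,s)$. In the first case some other point of $\C$ is at distance more than $\rho$ from $x$. In the second, the chosen point cuts $\C$ into two traversing segments.
\end{proof}

We shall use the following observation several times.
\begin{equation}\label{three}
\begin{array}{l}
\text{Of three separate traversals of a shell, the middle one takes place}\\
\text{between the inner ends of the other two.}
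\end{array}
\end{equation}
In particular, since balls are convex, a straight segment of a curve carries the inner ends of at most two separate traversals.

\begin{lem}\label{cutoff}
Let $\C\in\F_\delta$ and $0<r\le\delta$. Then $W_k(\C;r,R)=\emptyset$ for $k>2m$ and $R\ge r$, and
$|\C^r|\le C(r/\delta)^{d-1}|\C^\delta|$.
\end{lem}

\begin{proof}
At most $m$ steps meet $B(x,r)$, and each carries at most two inner ends. For the second claim, tile $\R^d$ by half-open cubes of diameter $\delta$. At most $C\delta^{-d}|\C^\delta|$ of them meet $\C$, so $\C$ has at most $Cm\delta^{-d}|\C^\delta|$ steps. The $r$-neighborhood of a step has volume at most $C\delta r^{d-1}$.
\end{proof}

\section{Regularity in random systems}\label{S3}

The condition $x\in W_k(\C;r,R)$ is open in $(\C,x)$. The functions $|\C^s|$ and $M(\C,\ell)$ are lower semicontinuous in $\C$, the first by Fatou's lemma and the second by \cite[Lemma 2.2]{AB}. So the volumes and suprema below are measurable. Since $W_k\subset\Lambda^1$, Fubini's theorem turns \eqref{cross} into
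\begin{equation}\label{meanW}
\E|W_k(\F_\delta;r,R)|\le C(r/R)^{\lambda(k)}\qquad(\delta\le r\le R\le1).
\end{equation}
The third bound in \textbf{H} persists when $k$ is increased, so we take $k>2m$ in it. For this $k$, Lemma~\ref{cutoff} extends \eqref{meanW} to all $0<r\le R\le1$. The same applies to \eqref{border}.

\subsection{Proof of the regularity theorem}

The first step converts a bound on the volume of neighborhoods into a bound on tortuosity.

\begin{lem}\label{convert}
Assume \textbf{\textup H}. Let $0\le\theta\le d-1$ and $0<\Delta\le1$, and let $\mathcal G$ be either $\F_\delta$ or the set of its curves of diameter greater than $\Delta$. Suppose that
\begin{equation}\label{vol}
\E\sup_{\C\in\mathcal G}|\C^s|\le C(s/\Delta)^\theta\qquad\text{for all positive }s\in[\delta,1].
\end{equation}
Then, with $\tau=\tau(\theta,\lambda)$,
\[
\E\sup_{\C\in\mathcal G}M(\C,\ell)\le C\Delta^{\tau-d}\ell^{-\tau}\qquad(0<\ell\le1).
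\]
\end{lem}

\begin{proof}
By Lemma~\ref{cutoff} and $\theta\le d-1$, the bound \eqref{vol} also holds for $s<\delta$. Choose
\[
y=\min\{1,(\ell/\Delta)^{\theta/(\lambda-\theta)}\},\qquad s=y\ell/8 .
\]
Then $\E\sup_{\mathcal G}|\C^s|\le Cy^\lambda$. This is trivial if $y=1$, and otherwise it follows from $(s/\Delta)^\theta\le y^\theta(\ell/\Delta)^\theta=y^\lambda$. Since $\lambda>d-1$, \eqref{meanW} gives
\[
\E\sum_{j\ge0}s_j^{1-d}|W_k(\F_\delta;s_j,\ell/8)|\le Cs^{1-d}y^\lambda\sum_{j\ge0}2^{-j(\lambda-d+1)}\le Cs^{1-d}y^\lambda .
\]
By Theorem~\ref{key},
\[
\E\sup_{\mathcal G}M(\C,\ell)\le1+C\ell^{-d}y^{\lambda-d+1}\le1+C\ell^{-d}(\ell/\Delta)^{d-\tau}.
\]
The term $1$ is absorbed because $\Delta^{\tau-d}\ell^{-\tau}\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\delta\le s\le1$. If $s\le\Delta/2$, Lemma~\ref{ends} gives $\C^s\subset W_1(\F_\delta;s,\Delta/2)$ whenever $\diam\C>\Delta$. Hence
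\begin{equation}\label{vol1}
\E\sup\{|\C^s|:\ \C\in\F_\delta,\ \diam\C>\Delta\}\le C(s/\Delta)^{\lambda_1},
\end{equation}
and for $s>\Delta/2$ this is trivial.

By the same lemma, for any curve and any $\rho\in[s,1]$, the set $\C^s$ is covered by $W_2(\F_\delta;s,\rho)$ and two closed balls of radius $\rho$. The balls depend on the curve, but their volume does not. Taking $\rho=s^{\lambda_2/(d+\lambda_2)}$, we get
\begin{equation}\label{vol2}
\E\sup_{\C\in\F_\delta}|\C^s|\le C\big((s/\rho)^{\lambda_2}+\rho^d\big)\le Cs^\nu .
\end{equation}
Apply Lemma~\ref{convert} to \eqref{vol1} with $\theta=\lambda_1$, and to \eqref{vol2} with $\theta=\nu$ and $\Delta=1$. This proves \eqref{meanM} and its version in part \emph{iii}.

Write $M^*(\ell)$ for the supremum in \eqref{meanM}, or for the supremum over all curves in part \emph{iii}. Set
\[
\kappa=\sum_{n\in\Z:\ 2^{1-n}<\diam\Lambda}\psi(2^{2-n})M^*(2^{-n}).
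\]
By Lemma~\ref{param}, this $\kappa$ serves in \eqref{mod} for all the curves in question. As $\psi$ is monotone, \eqref{test} implies $\sum_{n\ge0}\psi(2^{2-n})2^{n\tau}<\infty$. In the finitely many terms with $n<0$ we use $M^*(2^{-n})\le M^*(1)$. The bound on $\E\kappa$ follows.

Finally let $\tau=1$. Joining the cut points of a minimal partition gives a polygon of length at most $\ell M(\C,\ell)$, which converges to $\C$ as $\ell\to0$. Length is lower semicontinuous, so each curve has length at most $\kappa=\liminf_n2^{-n}M^*(2^{-n})$. Fatou's lemma bounds $\E\kappa$, and we parametrize at constant speed.
\end{proof}

\subsection{The backbone exponent}

The loss in \eqref{vol2} comes from the possibility that an endpoint sits in a ball where double crossings are unusually dense. Under \textbf{P}, a moment estimate rules out such balls. The computation follows the familiar one for moments of critical percolation clusters \cite{Kes,Kiss}.

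\begin{lem}\label{moment}
Assume \textbf{\textup P}, with $\lambda_2\le d-1$. Let $\delta\le s\le\rho\le1$, $s>0$, let $Q$ be a cube of diameter $\rho$, and put $V_Q=|Q\cap W_2(\F_\delta;s,\rho)|$. Then for every integer $n\ge1$,
\[
\E V_Q^n\le C_n\big(\rho^{d-\lambda_2}s^{\lambda_2}\big)^n .
\]
\end{lem}

\begin{proof}
Order $x_1,\dots,x_n\in Q$ so that each $x_j$, $j\ge2$, is a farthest point from $\{x_1,\dots,x_{j-1}\}$ among those remaining. Put
\[
u_1=\rho,\qquad u_j=\max\{s,\dist(x_j,\{x_1,\dots,x_{j-1}\})\}\quad(2\le j\le n),\qquad u_{n+1}=s .
\]
The sequence $u_j$ is nonincreasing, and all $n$ points lie within $u_{j+1}$ of $\{x_1,\dots,x_j\}$.

For each $j$ with $u_j>32u_{j+1}$, consider the $j$ shells $D(x_i;4u_{j+1},u_j/8)$, $i\le j$. Their enlargements $D(x_i;2u_{j+1},u_j/4)$ are disjoint, because $x_1,\dots,x_j$ are $u_j$-separated. The enlarged shells belonging to any $j'>j$ lie within $\frac54u_{j+1}$ of $\{x_1,\dots,x_j\}$, and so in the holes of those belonging to $j$. Thus \textbf{P} applies to the whole collection.

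If every $x_i$ lies in $W_2(\F_\delta;s,\rho)$, then every shell of the collection is traversed twice. The probability of this is at most
\[
C_n\prod_{j=1}^n\Big(\frac{32u_{j+1}}{u_j}\Big)^{j\lambda_2}\le C_n'\prod_{j=1}^n\Big(\frac s{u_j}\Big)^{\lambda_2},
\]
where the values of $j$ without shells contribute factors of at least $1$ to the left side. Integrate over $x_n,x_{n-1},\dots,x_1\in Q$ in turn. Since $\lambda_2<d$, each integration gives a factor of at most $C_n\rho^{d-\lambda_2}s^{\lambda_2}$. Summing over the $n!$ orderings completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
The exponent $\nu$ enters the proofs of Theorems~\ref{T1} and~\ref{T2} only through \eqref{vol2}. So it suffices to show
\begin{equation}\label{vol3}
\E\sup_{\C\in\F_\delta}|\C^s|\le Cs^{\lambda_2}\qquad(\delta\le s\le1).
\end{equation}

Under \textbf{E}, let $\rho(x)=\min\{1,\frac12\dist(x,Z_\delta)\}$. By Lemma~\ref{ends}, the probability that $x$ lies in $\C^s$ for some $\C\in\F_\delta$ is at most $C(s/\rho(x))^{\lambda_2}$; this is trivial if $\rho(x)<s$. Integrating over $\Lambda^1$ gives \eqref{vol3}.

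Under \textbf{P}, let $V(\rho)$ be the maximum of $V_Q$ over a fixed grid of cubes of diameter $\rho$. At most $C\rho^{-d}$ of them meet $\Lambda^1$. Lemma~\ref{moment} with $n=d+1$, together with $d-\lambda_2\ge1$, gives
\[
\E V(\rho)\le\Big(\sum_Q\E V_Q^n\Big)^{1/n}\le C\rho^{d-\lambda_2-d/n}s^{\lambda_2}\le C\rho^{1/n}s^{\lambda_2}.
\]
Sort the points of $\C^s$ by their distance $z$ to the nearer endpoint of $\C$. For a power of two $\rho\in[s,1]$, those with $\rho<z\le2\rho$ lie in $W_2(\F_\delta;s,\rho)$, and in boundedly many grid cubes of diameter $\rho$. Adding the points with $z\le2s$ and those with $z>2$, we find
\[
|\C^s|\le Cs^d+C\sum_{i:\ s\le2^{-i}\le1}V(2^{-i})+|W_2(\F_\delta;s,1)| .
\]
The right side does not depend on $\C$, and its mean is at most $Cs^{\lambda_2}$.
\end{proof}

\subsection{The borderline exponent}

\begin{proof}[Proof of Theorem~\ref{T5}, part i]
Lowering $a$ slightly, we may assume $a<1$. Fix $p$ with $d/a<p<1/\alpha$, and $T\ge1$. For $n\ge0$ take $\ell=2^{-n}$ and $s=\ell/8$. Let $w_{n,j}$ be the quantity $w_j$ of Theorem~\ref{key}, with $\F_\delta$ in place of $\C$. By \eqref{border},
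\[
\E w_{n,j}\le C2^{n(d-1)}(1+j)^{-a}.
\]
These bounds are not summable in $j$, so we stop at $J_n=\lceil T2^{np}\rceil$. Let $\mathcal A_T$ be the event that $w_{n,J_n}\le c_d2^{-n}$ for all $n$. By Markov's inequality,
\[
\Prob(\mathcal A_T^c)\le CT^{-a}\sum_{n\ge0}2^{n(d-ap)}\le CT^{-a}.
\]
On $\mathcal A_T$, Theorem~\ref{key} applies to every curve with $J=J_n$. Using $|\C^s|\le|\Lambda^1|$, we obtain
\[
\E\Big[\mathbf 1_{\mathcal A_T}\sup_{\C\in\F_\delta}M(\C,2^{-n})\Big]\le C2^{nd}J_n^{1-a}\le CT2^{n(d+p-ap)}\le CT2^{np}.
\]
Define $\kappa$ as in the proof of Theorem~\ref{T1}, with $\psi(\ell)=\ell^{1/\alpha}$. As $p<1/\alpha$, we have $\E[\mathbf 1_{\mathcal A_T}\kappa]\le CT$. Hence $\Prob(\kappa>T^2)\le CT^{-a}+C/T$, uniformly in $\delta$.
\end{proof}

\section{Tightness and scaling limits}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T2}]
Tightness follows by the argument of \cite[Section 4]{AB}. The curves in $\Lambda$ having a parametrization with $|\gamma(t)-\gamma(t')|^{d+1}\le T|t-t'|$ form a compact set $\mathcal K_T$, by the Arzel\`a--Ascoli theorem. The closed subsets of $\mathcal K_T$ form a compact set in the Hausdorff metric. By Theorem~\ref{T1}\,\emph{iii}, $\Prob(\F_\delta\not\subset\mathcal K_T)\le C/T$.

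If $f\ge0$ is lower semicontinuous on the space of curves, then so is the function $\F\mapsto\sup\{f(\C):\C\in\F,\ \diam\C>\Delta\}$, with $\sup\emptyset=0$. The same holds without the restriction on the diameter. By the portmanteau theorem, the bounds on the mean tortuosity and the bounds \eqref{vol1} and \eqref{vol2} hold for any weak limit. The parametrizations of Theorem~\ref{T1} were derived from the tortuosity bounds alone, so they exist in the limit too.

Finally, for each $\Delta>0$ the series $\sum_{n\ge1} n^{-2}2^{n\mu}\sup_{\diam\C>\Delta}|\C^{2^{-n}}|$ has finite mean. Hence almost surely $\dimB\C\le d-\mu$ for all curves.
\end{proof}

\section{Construction of tortuous arcs}\label{S5}

The proof of Theorem~\ref{T1} suggests what an extremal curve looks like: near an endpoint it fills a region with parallel strands of length $\ell$ and spacing $s$. We must connect these strands without creating triple crossings of shells whose ratio $R/r$ is much larger than $\ell/s$. We use a substitution of Koch type, controlled by the bounded turning condition of Ahlfors \cite{Ahl}.

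\subsection{Links}

Let $\|\cdot\|$ be the maximum norm and $\diam_\infty$ the corresponding diameter. An arc $\Gamma$ (an injective curve) has \emph{turning at most $A$} if each subarc satisfies $\diam_\infty\Gamma[p,q]\le A\|p-q\|$.

\medskip
\noindent\textbf{Definition.} A \emph{link} is a self-avoiding nearest-neighbor path from $0$ to $e_1$, on a lattice $2^{-i}\Z^d$, of the following form. It runs straight to $\frac38e_1$, stays in the \emph{core} $\{\|x-\frac12e_1\|\le\frac18\}$ until it reaches $\frac58e_1$, and then runs straight to $e_1$. A \emph{copy} of a link on an axis-parallel segment $e$ is its image under a similarity which preserves the set of coordinate directions and maps $[0,e_1]$ onto $e$.

\begin{lem}\label{subst}
Let $P$ be a link on $b^{-1}\Z^d$, $b\ge32$. Among its edges that are contained in $\{\|x-\frac12e_1\|\le\frac1{32}\}$, replace some (possibly none) by copies of a link with turning at most $A$. The result is a link with turning at most $\max\{A,4b\}$.
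\end{lem}

\begin{proof}
Put $h=1/b$, and regard unchanged edges as copies of the straight link. Each copy lies within $h/8$ of its edge, so the new parts stay in the core of $P$. Let $p,q$ lie on the copies on distinct edges $e,e'$. If $\|p-q\|\ge h/4$, the part of the curve between them has diameter at most $1\le4b\|p-q\|$.

Suppose $\|p-q\|<h/4$. The midpoint of $e$ is at distance at least $h/2$ from $e'$. So the core of the copy on $e$ is at distance at least $h/4$ from the copy on $e'$, and conversely. Thus $p$ and $q$ are outside the cores, and $p\in e$, $q\in e'$. The two edges must share a vertex $v$, and they are consecutive because $P$ is self-avoiding. Both $\|p-v\|$ and $\|q-v\|$ are at most $\|p-q\|<h/4$. Hence the curve between $p$ and $q$ is $[p,v]\cup[v,q]$, whose diameter is $\|p-q\|$. This proves both injectivity and the bound.
\end{proof}

The second paragraph of the proof also shows that
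\begin{equation}\label{local}
\diam_\infty P[p,q]=\|p-q\|\quad\text{if $P$ is self-avoiding on $h\Z^d$ and }\|p-q\|<h/4 .
\end{equation}

\subsection{Links with many strands}

Let $b\ge32$ be a power of two, and let $N\le(b/32)^{d-1}$ be odd. The grid $b^{-1}\{0,\dots,\lceil N^{1/(d-1)}\rceil-1\}^{d-1}$ has a Hamiltonian path starting at $0$. Let $y_1=0,y_2,\dots,y_N$ be its first $N$ vertices. We call the segments $[\frac{15}{32},\frac12]\times\{y_i\}$ \emph{strands}.

The link $P(b,N)$ goes straight from $0$ to $\frac{15}{32}e_1$. It runs through the strands in order and in alternating directions, taking one lattice step between consecutive strands. As $N$ is odd, it arrives at $(\frac12,y_N)$. It continues to $(\frac{17}{32},y_N)$, returns to $\frac{17}{32}e_1$ by a shortest lattice path, and goes straight to $e_1$. This link has turning at most $4b$ and length at most $CN$. It lies within $\|\cdot\|$-distance $N^{1/(d-1)}/b$ of $[0,e_1]$.

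\begin{lem}\label{many}
Let $A\ge32$ and $B\ge1$ be powers of two. There is a link $L(A,B)$ on a lattice of mesh at least $1/(AB)$, with turning at most $4A$, which contains at least
\[
c_0^{\,2+\log B/\log A}\,A^{d-1}B^d\qquad(c_0=32^{-2d})
\]
disjoint straight strands, each of length at least $1/(32B)$.
\end{lem}

\begin{proof}
Let $P_b=P(b,N)$ with the largest admissible $N$. It has at least $\frac12(b/32)^{d-1}$ strands, which together have at least $\frac12(b/32)^d$ edges. Write $B=B'b_1\cdots b_j$ as a product of powers of two, with $1\le B'<32$, $32\le b_i\le A$ and $0\le j\le1+\log B/\log A$.

Start from $L_0=P_A$, and obtain $L_i$ by replacing every edge on the strands of $P_{b_i}$ by a copy of $L_{i-1}$. By Lemma~\ref{subst}, $L_j$ is a link with turning at most $4A$. Its mesh is $B'/(AB)$. It contains at least $\prod_i\frac12(b_i/32)^d\ge c_0^j(B/32)^d$ copies of $P_A$, each scaled by $B'/B$. Counting their strands gives the claim.
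\end{proof}

\subsection{Chains}

Put $\rho_n=2^{-n}$. Given a sequence of links, the first of them straight, let $G_n$ be a copy of the $n$-th link on the segment from $2\rho_ne_1$ to $\rho_ne_1$. The \emph{chain} $\Gamma$ is the arc which runs through $G_1,G_2,\dots$ and ends at $0$.

\begin{lem}\label{chain}
Suppose $G_n$ has turning at most $A_n$. Let $c_1=1/(64\sqrt d)$ and $r\le c_1R$.
\begin{itemize}
\item[i.] If $x\in W_2(\Gamma;r,R)$, then $x\in G_n^r$ for some $n$ with $\rho_n\ge c_1R$.
\item[ii.] If $x\in W_3(\Gamma;r,R)$, then there is an $n$ with $\rho_n\ge c_1R$ and $A_n\ge c_1R/r$, and there are $p,q\in G_n\cap B(x,r)$ with $\diam_\infty\Gamma[p,q]>\|p-q\|$.
\end{itemize}
\end{lem}

\begin{proof}
The ends of a traversal are at $\|\cdot\|$-distance at least $R/(2\sqrt d)=32c_1R$. The part of $\Gamma$ from the start of $G_n$ onward has $\diam_\infty$ equal to $2\rho_n$. In case \emph{i}, let $G_n$ contain the inner end of the first traversal. The second traversal comes later, so $2\rho_n\ge32c_1R$.

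In case \emph{ii}, \eqref{three} provides $p,q\in B(x,r)$, with $p$ before $q$, such that
\begin{equation}\label{return}
\diam_\infty\Gamma[p,q]\ge32c_1R\ge32r>16\|p-q\| .
\end{equation}
Let $p\in G_n$ and suppose $q\notin G_n$. If $\|p-q\|\ge\rho_n/8$, then $\diam_\infty\Gamma[p,q]\le2\rho_n\le16\|p-q\|$. If $\|p-q\|<\rho_n/8$, the first coordinates of both points are within $\rho_n/8$ of $\rho_n$, and $\Gamma[p,q]$ is straight. Both cases contradict \eqref{return}. So $q\in G_n$, and \eqref{return} gives the bounds on $\rho_n$ and $A_n$.
\end{proof}

\section{Lower bounds in random systems}\label{S6}

\subsection{Random translation}

Let $\Gamma$ be a chain and $\delta=2^{-i}$, $i\ge1$. Let $\Gamma_\delta$ be the longest initial part $G_1\cup\dots\cup G_n$ that is a path on $\delta\Z^d$. Let $U$ be uniform on $\delta\Z^d\cap[0,1)^d$, and put $\F_\delta=\{\Gamma_\delta+U\}$. These are self-avoiding lattice paths in a fixed compact set. They converge in law to a random translate of $\Gamma$.

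\begin{lem}\label{shift}
For $r\ge\delta$ and $R\ge4\sqrt d\,r$,
\[
\Prob\big(x\in W_k(\F_\delta;r,R)\big)\le|W_k(\Gamma;2\sqrt d\,r,R/2)| .
\]
\end{lem}

\begin{proof}
If the event occurs, the cube $x-U+[0,\delta)^d$ lies in the set on the right. Distinct values of $U$ give disjoint cubes, and each value has probability $\delta^d$.
\end{proof}

Crossing bounds are trivial when $r/R$ is bounded below. To verify \eqref{cross} it therefore suffices to bound $|W_k(\Gamma;r,R)|$ for $R\le1$ and $t=r/R\le c_1$.

\subsection{Proof of optimality}

We prove Theorem~\ref{T3} in three steps. Note that $\mu<d-1$. The inequalities $\dimB\Gamma\le d-\mu$ and $\alpha(\Gamma)\ge1/\tau$ will follow from Theorem~\ref{T2}, so only the reverse ones are needed. Whenever a link is specified for large $n$ only, the earlier links are taken straight.

\medskip
\noindent\textbf{Step 1: $\mu>0$ and $\lambda<\infty$.}
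Let $\beta=1/\mu-1/\lambda>0$. Define geometrically decreasing sequences $v_n,s_n,\ell_n$ by
\[
v_n^{\min\{\beta,1/d\}}=\rho_n,\qquad s_n=v_n^{1/\mu},\qquad\ell_n=v_n^\beta .
\]
They will be the volume filled by the strands of $G_n$, their spacing and their length. We have
\begin{equation}\label{rel}
v_n=s_n^\mu=(s_n/\ell_n)^\lambda,\qquad v_n\le(s_n/\rho_n)^{\lambda_2},\qquad \frac{v_n}{\ell_ns_n^{d-1}}=\ell_n^{-\tau}.
\end{equation}
The inequality holds because $s_n/\rho_n$ is $v_n$ to the power $\max\{1/\lambda,1/\mu-1/d\}$. This power is at most $1/\lambda_2$, since $1/\mu\le1/\nu=1/d+1/\lambda_2$. The last identity is \eqref{tau} in the form $\tau=1+\lambda(d-1-\mu)/(\lambda-\mu)$.

Let $A$ and $B$ be the largest powers of two not exceeding $\ell_n/s_n$ and $\rho_n/\ell_n$. For large $n$ we choose the $n$-th link as follows.
\begin{itemize}
\item[(a)] If $\beta\ge1/d$, so that $v_n=\rho_n^d$, take $L(A,B)$. Here $\log B/\log A$ stays bounded.
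\item[(b)] If $\beta<1/d$, so that $\ell_n=\rho_n$, take $P(A,N)$, with $N$ the largest odd integer not exceeding $\ell_n^{-\tau}$. This is admissible for large $n$, since $N/A^{d-1}\le Cv_n/\ell_n^d\to0$.
\end{itemize}
In both cases $G_n$ has turning at most $4\ell_n/s_n$. For large $n$ it lies on a lattice of mesh at least $s_n$, and contains at least $c\ell_n^{-\tau}$ disjoint strands of length at least $\ell_n/32$. Moreover,
\begin{equation}\label{Gvol}
|G_n^r|\le C\Big(v_n\min\{1,(r/s_n)^{d-1}\}+\rho_nr^{d-1}\Big)\qquad(r\le\rho_n).
\end{equation}
This is clear for straight links. The other links have length at most $Cv_ns_n^{1-d}$; in case (a) this is because $G_n$ is a self-avoiding lattice path in a cube of volume $v_n$. Hence $|G_n^r|\le Cv_n(r/s_n)^{d-1}$. It remains to see that $|G_n^r|\le C(v_n+\rho_nr^{d-1})$. In case (a) we have $|G_n^r|\le C\rho_n^d=Cv_n$. In case (b), $G_n$ lies within $w=2s_nN^{1/(d-1)}$ of a segment of length $\rho_n$, and $\rho_nw^{d-1}\le Cv_n$.

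\smallskip
\emph{Single crossings.} The $G_n$ with $\rho_n<r$ lie in a ball of radius $Cr$. Since $0<\mu<d-1$, summing \eqref{Gvol} gives
\[
|W_1(\Gamma;r,R)|\le|\Gamma^r|\le Cr^{d-1}+C\sum_ns_n^\mu\min\{1,(r/s_n)^{d-1}\}\le Cr^\mu\le Ct^{\lambda_1}.
\]

\emph{Double crossings.} We have $\min\{1,(r/s_n)^{d-1}\}\le(r/s_n)^{\lambda_2}$ and $\lambda_2\ge\mu>0$. By Lemma~\ref{chain}, \eqref{Gvol} and \eqref{rel},
\[
|W_2(\Gamma;r,R)|\le Cr^{d-1}+C\sum_{\rho_n\ge c_1R}(r/\rho_n)^{\lambda_2}\le Ct^{\lambda_2}.
\]

\emph{Triple crossings.} By Lemma~\ref{chain}, $W_3(\Gamma;r,R)$ is covered by the sets $G_n^r$ with $\rho_n\ge c_1R$ and $s_n/\ell_n\le Ct$. For these $n$ we have $v_n\le Ct^\lambda$, so their $v_n$ sum to at most $Ct^\lambda$. In case (a) the remaining term of \eqref{Gvol} satisfies $\rho_nr^{d-1}\le v_n$. In case (b) we have $r\le Ct\ell_n$, and since $\lambda>d-1$,
\[
\rho_nr^{d-1}\le C\ell_n^dt^{d-1}\le Ct^\lambda\ell_n^d(s_n/\ell_n)^{d-1-\lambda}=Ct^\lambda\ell_n^\tau ,
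\]
by \eqref{rel}. The numbers $\ell_n^\tau$ are summable. In both cases $|W_3(\Gamma;r,R)|\le Ct^\lambda$, and the same follows for every $k\ge3$.

\smallskip
\emph{Roughness.} For large $n$ the strands of $G_n$ contain at least $c\ell_n^{1-\tau}/s_n=cs_n^{\mu-d}$ points which are $s_n$-separated. So $\dimB\Gamma\ge d-\mu$. If a gauge $\psi$ fails \eqref{test}, then
\[
\sum_n\ell_n^{-\tau}\psi(\ell_n/32)=\infty,
\]
because $\psi$ is monotone and $\ell_n$ is geometric. Apply \eqref{lower} to the strands. It shows that $\Gamma$ satisfies \eqref{mod} with no finite $\kappa$, and that the least $\kappa$ for $\Gamma_\delta$ tends to infinity. The choice $\psi(\ell)=\ell^\tau$ excludes the H\"older order $1/\tau$. This proves parts \emph{i} and \emph{ii} in the present case.

\medskip
\noindent\textbf{Step 2: part \emph{i} when $\lambda=\infty$ or $\mu=0$.}
Now $\tau=d-\mu$. Put
\[
v_n=\rho_n^d,\qquad
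s_n=\begin{cases}v_n^{1/\mu},&\mu>0,\\ 2^{-n^2},&\mu=0,\end{cases}
\qquad\ell_n=2^{\lceil n^{2/3}\rceil}s_n .
\]
For large $n$ we have $\ell_n\le\rho_n$, and we use $L(A,B)$ as in case (a). The bound on the turning and \eqref{Gvol} hold as before.

If $\mu>0$, we still have $v_n=s_n^\mu$ and $v_n\le(s_n/\rho_n)^{\lambda_2}$, so the estimates of single and double crossings are unchanged. If $\mu=0$, then $\lambda_1=\lambda_2=0$ and no estimate is needed. For every finite $\lambda'>0$,
\[
|W_3(\Gamma;r,R)|\le C\sum_{s_n/\ell_n\le Ct}\rho_n^d\le C_{\lambda'}t^{\lambda'}\sum_n2^{\lambda'n^{2/3}-nd}\le C_{\lambda'}'t^{\lambda'}.
\]

By Lemma~\ref{many}, the number of strands in $G_n$ is
\[
N_n\ge c\,c_0^{J_n}\frac{v_n}{\ell_ns_n^{d-1}},\qquad J_n=O\big(n^{-2/3}\log(1/s_n)\big).
\]
Thus $N_n\ge s_n^{\mu-d+o(1)}$. The strands are $s_n$-separated, so $\dimB\Gamma\ge d-\mu$, and therefore $\alpha(\Gamma)\le1/(d-\mu)$. If $\mu>0$, then $J_n=O(n^{1/3})$ and
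\[
N_n\ell_n^{d-\mu}\ge c\,c_0^{J_n}(\ell_n/s_n)^{d-1-\mu}\to\infty .
\]
By \eqref{lower}, the order $1/(d-\mu)$ is then not attained.

\medskip
\noindent\textbf{Step 3: part \emph{ii} when $\mu=0$.}
Here $\tau=d$, and we use the tour of the classical H-tree, with no randomness. The cube $[0,1]^d$ is the box of generation $0$. Each generation arises by halving all boxes of the previous one, cycling through the coordinate directions. The $2^j$ boxes of generation $j$ have sides between $h_j/2$ and $2h_j$, where $h_j=2^{-j/d}$.

The \emph{branch} of a box joins the centers of its two halves. A branch of generation $j$ has length at least $h_j/4$, and is at distance at least $h_j/8$ from the boundary of its box. It lies in the hyperplane along which the two halves are cut next, so it misses the interiors of all boxes of generation $j+2$ or later. Hence a branch of generation $j$ is at distance at least $h_j/8$ from the other branches of generation $j$, and from all branches of generation at most $j-2$.

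The tour of a box starts at its center, follows the branch to one end, tours that half, follows the branch to the other end, tours the other half, and returns to the center. For $r\le1/16$ let $j(r)$ be the largest $j$ with $h_j\ge16r$. For $\delta\le1/16$, let $\F_\delta$ consist of the tour of $[0,1]^d$ that uses the branches of generation at most $j(\delta)$. This is a path on $\delta\Z^d$ which uses each of its edges twice.

By the separation just shown, a ball $B(x,r)$ meets at most two branches of generation at most $j(r)$. Taking $r=\delta$ gives the required bound $m$. For general $r$, split the tour into straight pieces along those branches, three for each branch, and tours of the boxes of generation $j(r)+1$. The ball meets boundedly many of these boxes, and each has diameter less than $32\sqrt d\,r$. If $R\ge33\sqrt d\,r$, then by \eqref{three} each piece carries at most two inner ends. So the number of separate traversals of $D(x;r,R)$ is bounded in terms of $d$. Thus \textbf{H} holds with $\lambda_1=\lambda_2=0$ and any $\lambda$.

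Finally \eqref{lower} gives $\kappa\ge\sum_{j\le j(\delta)}h_j^{-d}\psi(h_j/4)$, which tends to infinity if \eqref{test} fails. This completes the proof of Theorem~\ref{T3}. \qed

\subsection{Sharpness of the threshold}

\begin{proof}[Proof of Theorem~\ref{T5}, part ii]
For odd $N$ we define a link $Z(N)$ in the plane of the first two coordinates. We call the second coordinate the height. The strands are $[\frac{15}{32},\frac12]\times\{2^{i-N-5}\}$, $i=1,\dots,N$. The link goes straight to $\frac{15}{32}e_1$ and rises to the lowest strand. It runs through the strands upward, in alternating directions, joining them by vertical segments. From $(\frac12,\frac1{32})$ it continues to $(\frac{17}{32},\frac1{32})$, descends to the axis and goes straight to $e_1$. Its mesh is $2^{-N-4}$, so its turning is at most $2^{N+6}$.

We claim that for $p,q\in Z(N)$,
\begin{equation}\label{height}
\diam_\infty Z(N)[p,q]>\|p-q\|\quad\Longrightarrow\quad p_2\le16\|p-q\| .
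\end{equation}
Suppose $\|p-q\|<p_2/16$, and let $h$ be the power of two in $(p_2/4,p_2/2]$. The part of $Z(N)$ at height at least $h$ is a self-avoiding path on $h\Z^d$. It contains $p$ and $q$, and $\|p-q\|<h/4$. So \eqref{local} proves the claim.

Put $C_1=14+\log_2d$. Let $N_n$ be the largest odd positive integer $N\le2^{n^2}$ with $g(N+C_1)\ge\rho_n^d$. It exists for large $n$. Let $\Gamma$ be the chain of the links $Z(N_n)$, and $\F_\delta$ the associated system.

Let $t=r/R$ be small, and let $x\in W_3(\Gamma;2\sqrt d\,r,R/2)$. By Lemma~\ref{chain} and \eqref{height}, $x$ lies within $Cr$ of the segment $[\rho_ne_1,2\rho_ne_1]$ for some $n$ with
\[
\rho_n\ge c_1R/2,\qquad 2^{N_n+6}\ge\frac{c_1}{4\sqrt d\,t}=\frac1{256\,d\,t}.
\]
By the first inequality, the volume of such $x$ is at most $C\rho_nr^{d-1}\le C\rho_n^dt^{d-1}$. The second says $N_n+C_1\ge\log_2(1/t)$, so $\rho_n^d\le g(\log_2(1/t))$. Summing the geometric series over these $n$ and using Lemma~\ref{shift}, we obtain \eqref{border} with $k=3$.

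The part of $\Gamma$ above height $r$ has length at most $C\log(2/r)$, and the rest lies within $r$ of $[0,e_1]$. So $|\Gamma^r|\le Cr^{d-1}\log(2/r)$. This gives \eqref{cross} for $k=1,2$ with any exponent below $d-1$.

Finally suppose that $g(u)\ge cu^{-a}$ for arbitrarily large $u$. Given such a $u$, let $n$ be the least integer with $\rho_n^d\le cu^{-a}$. Then $u$ is comparable to $\rho_n^{-d/a}$. For large $u$ we have $u\le2^{n^2}$, and so $N_n\ge u-C_1-2$. Thus $N_n(\rho_n/32)^{d/a}$ does not tend to zero. Since $G_n$ has $N_n$ strands of length $\rho_n/32$, \eqref{lower} with $\psi(\ell)=\ell^{d/a}$ shows that $\Gamma$ has no H\"older parametrization of order $a/d$.
\end{proof}

\appendix
\section{Two planar models}

\subsection{Critical percolation}

Consider critical site percolation on the triangular lattice of mesh $\delta$. Let $\F_\delta$ consist of all self-avoiding open paths in a fixed square. Hypothesis \textbf{H1} follows from the Russo--Seymour--Welsh and van den Berg--Kesten inequalities, as in \cite[Appendix]{AB}. The one-arm exponent is $5/48$ \cite{LSW}, so the theorem of \cite{AB} gives the H\"older orders below $48/91=0.527\ldots$

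Let $\xi=0.3566\ldots$ be the backbone exponent, computed by Nolin, Qian, Sun and Zhuang \cite{NQSZ}. By \cite[(1.1) and Theorem 1.2]{SXZ}, the probability of two disjoint open crossings of an annulus with radii $r$ and $Lr$ converges as $\delta/r\to0$, and the limit is $L^{-\xi+o(1)}$ as $L\to\infty$. Fix $\lambda_2<\xi$, and cut an annulus with radii $r\ge\delta$ and $R$ into disjoint annuli of a sufficiently large fixed ratio. By independence, two disjoint open crossings have probability at most $C(r/R)^{\lambda_2}$.

When $R/r$ is large, a double traversal of $D(x;r,R)$ by a self-avoiding path produces two disjoint open crossings of $D(x;3r,R/3)$. That event depends only on the sites in $D(x;r,R)$. So \textbf{P} holds for every $\lambda_2<\xi$, and Theorem~\ref{T4} gives the following.

\begin{thm}
For every $\alpha<1/(2-\xi)=0.608\ldots$, all self-avoiding open paths in the square have H\"older parametrizations of order $\alpha$ with one common random constant, whose laws are tight as $\delta\to0$. The curves of every subsequential scaling limit also have such parametrizations.
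\end{thm}

This is a lower bound on the regularity of percolation paths. We do not claim that it is optimal for this particular model.

\subsection{The minimal spanning tree}

Let $\F_\delta$ consist of the paths of the minimal spanning tree on $\delta\Z^2$ that lie in a fixed compact set. Here $\lambda(1)=0$. Aizenman, Burchard, Newman and Wilson \cite{ABNW} verified \textbf{H1} with $\lambda(2)>0$, and deduced simultaneous H\"older continuity of every order below $1/2$. From the same crossing estimates, Theorem~\ref{T1}\,\emph{iii} gives every order below $\frac12+\frac14\lambda(2)$, with one constant for all paths.

\end{document}
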